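\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\eps{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}

\title{Cubical spheres are not determined by their dual graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joswig conjectured that a cubical polytope is determined by its dual graph, and Kalai conjectured the same for simplicial spheres. We show that the corresponding statement for cubical spheres is false in every dimension at least three. Exponentially many shellable cubical spheres can share one dual graph, even if we record which neighbours of each facet are opposite. Furthermore, any finite collection of closed connected orientable $3$-manifolds has cubulations with a common dual graph. In the positive direction, we prove that polytopes whose facets are projective images of the standard cube are class reconstructible from their dual graphs.
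\end{abstract}
\maketitle

\section{Overview}
\noindent
The dual graph of a polytope, or of a cell decomposition of a manifold, records which facets share a ridge. We ask how much this graph knows when all facets are cubes.

For simplicial facets, it knows a great deal. Blind and Mani \cite{BM87} proved that it determines a simplicial polytope, and Kalai \cite{Kal88} found a short proof. Blind and Mani asked whether their theorem holds for all simplicial spheres, and Kalai later conjectured that it does. Ceballos and Doolittle \cite{CD22} confirmed this for spherical subword complexes, and Yang \cite{Yan24} for shellable spheres.

The cubical story begins with Joswig's conjecture that every cubical polytope can be reconstructed from its dual graph \cite[Conjecture~3.1]{Jos00}. Joswig settled the case of capped cubical polytopes, and Babson, Finschi and Fukuda \cite{BFF01} that of cubical zonotopes. Pineda-Villavicencio and Schr\"oter \cite{PVS22} exhibited a $4$-polytope with the dual graph of the $4$-cube. Since their polytope is not cubical, they asked whether reconstruction is possible when all facets are known to be cubes.

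We show that for spheres it is not. In every dimension at least three there are nonisomorphic \emph{shellable} cubical spheres with the same dual graph. Thus the cubical analogues of Kalai's conjecture and of Yang's theorem are both false. The failure goes beyond the combinatorial type: the dual graph cannot tell the $3$-sphere from any other closed orientable $3$-manifold. Our shellable spheres are not polytopal, and we do not settle Joswig's conjecture within the class of all cubical polytopes. They show that a proof of it has to use more of convexity than the existence of a shelling.

In Section~\ref{sec:problem}, we state the problem and collect the facts on shellings that we need. In Section~\ref{sec:spheres}, we construct two explicit $3$-spheres (Example~\ref{ex:XY}) and derive from them exponentially many spheres with one dual graph (Theorem~\ref{thm:spheres}). In Section~\ref{sec:manifolds}, we perform Dehn surgery without changing the dual graph, which gives the result on $3$-manifolds (Theorem~\ref{thm:manifolds}). In Section~\ref{sec:polytopes}, we return to polytopes. A curvature inequality (Theorem~\ref{thm:curvature}) yields class reconstructibility for a class that contains both the capped cubical polytopes and the cubical zonotopes (Corollary~\ref{cor:projective}).

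\section{The problem of reconstructing cubical spheres}\label{sec:problem}
\noindent
A \emph{cubical complex} is a finite regular cell complex in which every closed cell is combinatorially a cube, and any two closed cells meet in a common face. The empty set counts as a face. We work in the piecewise linear category. A \emph{cubulation} of a manifold is a cubical complex homeomorphic to it, and we speak of \emph{cubical spheres}, \emph{balls} and \emph{discs} accordingly.

In a cubulation of a closed $n$-manifold, the cells of dimension $n$ and $n-1$ are the \emph{facets} and the \emph{ridges}. The \emph{dual graph} has the facets as its nodes, and two nodes are adjacent if they share a ridge. It is $2n$-regular.

\begin{problem}[Reconstruction of cubical spheres]\label{prob:main}
Are two cubical $n$-spheres with isomorphic dual graphs isomorphic?
\end{problem}

For $n=2$ the answer is yes, by Whitney's theorem that a $3$-connected planar graph has a unique embedding \cite{Whi32}.

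Two edges at a node $C$ of the dual graph are \emph{opposite} if the corresponding ridges of $C$ are disjoint. We call an isomorphism of dual graphs \emph{strong} if it preserves opposite pairs. Joswig proved that cubical polytopes with strongly isomorphic dual graphs are combinatorially equivalent \cite[Theorem~2.3 and Section~3]{Jos00}. So for polytopes the whole difficulty lies in finding the opposite pairs. In all our examples, by contrast, the isomorphisms are strong.

\begin{lemma}\label{lem:strong}
Let $X$ and $Y$ be cubulations of closed $n$-manifolds. A bijection $\varphi$ between their facets is a strong isomorphism of dual graphs if and only if there are isomorphisms of cubes $\varphi_C\colon C\to\varphi(C)$ such that, for every ridge $r=C\cap C'$, the cells $\varphi_C(r)$ and $\varphi_{C'}(r)$ coincide.
\end{lemma}
\begin{proof}
Given the maps $\varphi_C$, adjacent facets have adjacent images. Both graphs are $2n$-regular, so $\varphi$ is an isomorphism. It is strong because each $\varphi_C$ preserves disjointness. Conversely, a bijection between the facets of two cubes that preserves opposite pairs is induced by a unique isomorphism of the cubes.
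\end{proof}

The maps $\varphi_C$ and $\varphi_{C'}$ need not agree on the vertices of $r$. We will exploit this by cutting along rows of squares and regluing by a reflection that maps each square to itself. This is an analogue of Whitney's flips of planar graphs \cite{Whi33}. The difficulty is to combine several flips so that, before and after, any two cubes meet in a face.

Let $B$ be a pure $n$-dimensional cubical complex in which each $(n-1)$-cell lies in at most two $n$-cells, and let $E$ be a subcomplex of its boundary. An ordering $C_1,\dots,C_k$ of the $n$-cells is a \emph{shelling relative to $E$} if each intersection
\[
C_i\cap(E\cup C_1\cup\dots\cup C_{i-1})
\]
is a union of facets of $C_i$ that is either an $(n-1)$-ball or all of $\partial C_i$. When $E$ is empty, we impose no condition for $i=1$ and speak of a \emph{shelling}. A union of facets of a cube is a ball precisely when it contains some facet but not the opposite one. Hence this is the usual notion of shelling; see \cite[Lecture~8]{Zie95}. Two balls glued along a ball in their boundaries form a ball. Therefore a shelling builds a ball at each step, except that a cell attached along its whole boundary completes a sphere.

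The next two facts are standard. The first concerns discs that are cut into arbitrary polygons, for which shellings are defined in the same way.

\begin{lemma}\label{lem:shell}
\leavevmode
\begin{enumerate}
\item\label{it:disc} A regular cell decomposition of a disc has a shelling that begins with any given $2$-cell.
\item\label{it:reverse} Let $B$ be a cubical ball of dimension two or three with $\partial B=E\cup E'$. Suppose that $E$ and $E'$ are balls meeting in their common boundary, or that $E$ is empty. Then the reverse of a shelling relative to $E$ is a shelling relative to $E'$.
\end{enumerate}
\end{lemma}
\begin{proof}
\eqref{it:disc} Let $e$ be the given cell, and suppose it is not the whole disc. By induction, it suffices to find another $2$-cell that meets the boundary in an arc. Some cell $f\neq e$ contains a boundary edge. If $f$ does not meet the boundary in an arc, then it cuts off at least two discs, and one of these, $D$, does not contain $e$. Choose $f$ and $D$ with $D$ minimal. A cell of $D$ that contains an edge of the original boundary meets that boundary in an arc, since otherwise it would cut off a smaller disc inside $D$.

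\eqref{it:reverse} Complete $B$ to a sphere by two cells $e$ and $e'$ that meet $B$ in $E$ and $E'$, omitting $e$ if $E$ is empty. Each union $U_i=e\cup C_1\cup\dots\cup C_i$ is a ball, and $e'\cup C_{i+1}\cup\dots\cup C_k$ meets it in $\partial U_i$. The latter complex therefore meets $C_i$ in the union of those facets of $C_i$ that do not lie in $U_{i-1}$. This is a ball or all of $\partial C_i$.
\end{proof}

\section{Shellable spheres with the same dual graph}\label{sec:spheres}
\noindent
Let $\Sigma$ be the cycle with vertex set $\ZZ/18$ and edges $\{x,x+1\}$. For odd $a\in\ZZ/18$, consider the reflection $\rho_a(x)=a-x$. Two of its nine orbits are edges of $\Sigma$. The other seven are parallel chords, which cut a disc bounded by $\Sigma$ into eight squares. We call this cubical disc the \emph{ladder} $L_a$; see Figure~\ref{fig:ladders}. Its squares have the vertex sets $\{x,x+1,a-x-1,a-x\}$, so $\rho_a$ maps every square of $L_a$ to itself.

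Our spheres contain four ladders arranged around $\Sigma$ like the pages of a book. The identity
\begin{equation}\label{eq:relation}
\rho_9\,\rho_{13}\,\rho_3\,\rho_{17}=\mathrm{id}
\end{equation}
will allow us to reflect all four pages at once. First we fill the space between two pages with cubes.

\begin{figure}[t]
\caption{The ladders in the spheres $X$ and $Y$ of Example~\ref{ex:XY}, in their cyclic order around $\Sigma$.}\label{fig:ladders}
\medskip
\begin{tikzpicture}[scale=.95]
\foreach \a/\px/\py in {17/0/0,9/3/0,13/6/0,3/9/0,17/0/-3,9/3/-3,5/6/-3,13/9/-3}{
\begin{scope}[shift={(\px,\py)}]
\foreach \x in {0,...,17}{\draw[red!70!black] ({20*\x}:1) -- ({20*\a-20*\x}:1);}
\foreach \x in {0,...,17}{\draw[thick] ({20*\x}:1) -- ({20*\x+20}:1); \fill ({20*\x}:1) circle (1.2pt);}
\node[right] at (1,0) {\tiny $0$};
\node at (0,-1.35) {$L_{\a}$};
\end{scope}}
\node at (-1.8,0) {$X$};
\node at (-1.8,-3) {$Y$};
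\end{tikzpicture}
\end{figure}

Let $D$ and $D'$ be cubical discs that meet exactly in their common boundary $\Sigma$. A \emph{block from $D$ to $D'$} is a cubical $3$-ball with boundary $D\cup D'$ that has both a shelling and a shelling relative to $D$. By Lemma~\ref{lem:shell}\eqref{it:reverse}, it is also a block from $D'$ to $D$. We call a cubulated manifold \emph{tame} if each of its cells meets the boundary in a face. Ladders are not tame.

\begin{lemma}\label{lem:collar}
If there is a block from $D$ to $D'$, then there is a tame one, with a shelling whose first cube is disjoint from the boundary.
\end{lemma}
\begin{proof}
Attach the collar $\partial B\times[0,1]$ to the given block $B$ along $\partial B\times 0$. The result is a tame cubical ball. By Lemma~\ref{lem:shell}, we may order the squares of $\partial B$ by a shelling of $D$ followed by a shelling of $D'$ relative to $\Sigma$. Order the cubes $q\times[0,1]$ of the collar accordingly.

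For a shelling, take a shelling of $B$ and then the collar. For a shelling relative to $D\times1$, take $D\times[0,1]$, then a shelling of $B$ relative to $D$, and then $D'\times[0,1]$. In both cases, a cube $q\times[0,1]$ is attached along exactly one of $q\times0$ and $q\times1$, together with some of its four other facets. This is a disc.
\end{proof}

The following construction is a combinatorial variant of the Hexhoop of Yamakawa and Shimada \cite{YS02}, as generalised by Schwartz and Ziegler \cite{SZ04}. We need to keep track of shellings.

Let $S$ be the path $0,1,\dots,9$ in $\Sigma$. A \emph{half-disc} is a cubical disc $H$ whose boundary consists of $S$ and a second path $A$ from $0$ to $9$, such that each square of $H$ meets $A$ in a face. Its \emph{double} consists of two copies of $H$ glued along $A$. We identify the boundary of the double with $\Sigma$ by labelling the second copy of $x\in S$ by $-x$.

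\begin{lemma}\label{lem:hoop}
There is a tame cubical disc $N$ with boundary $\Sigma$ such that, for every half-disc $H$, there is a block from the double of $H$ to $N$.
\end{lemma}
\begin{proof}
Regard $[0,4]$ as a path with four edges. In $H\times[0,4]$, identify $A\times0$ with $A\times4$. Let $\square$ be a square whose boundary is the cycle $[0,4]/(0\sim4)$, and attach $A\times\square$ along $A\times\partial\square$. Call the result $B$.

Let $q$ and $q'$ be squares of $H$. The cubes $q\times[0,1]$ and $q'\times[3,4]$ meet in $(q\cap q'\cap A)\times0$, which is a face since $q\cap A$ is one. Every other intersection of two cubes is a product of faces. Hence $B$ is a cubical complex, and each square lies in at most two cubes. The squares in only one cube form the double $D=H\times\{0,4\}$ and the complex
\[
N=(S\times[0,4])\cup(\{0,9\}\times\square).
\]
These two meet in $\Sigma=S\times\{0,4\}$. The complex $N$ does not depend on $H$, and each of its squares meets $\Sigma$ in a face.

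We give an ordering that is both a shelling of $B$ and a shelling relative to $D$. First take the layers $H\times[i,i+1]$ for $i=0,1,2$, each in the order of a shelling of $H$. A cube $q\times[i,i+1]$ is attached along $p\times[i,i+1]$, where $p$ is the intersection of $q$ with the earlier squares. It is also attached along $q\times i$, unless $i=0$ and $D$ is absent. For the first square $p$ is empty, and for the others it is a path with one, two or three edges. So every nonempty attaching set is a disc.

Next take the cubes $e\times\square$, in the order of the edges $e$ along $A$. Each is attached along $e\times[0,3]$ and, except for the first, along one square $v\times\square$. This is a disc.

Finally, attach an auxiliary $2$-cell to $H$ along $A$, and apply Lemma~\ref{lem:shell}\eqref{it:disc} starting with this cell. We obtain a shelling of $H$ relative to $A$. In this order, each square $q$ meets the union of $A$ and the earlier squares in a path $p$ with one, two or three edges. The cube $q\times[3,4]$ is attached along $p\times[3,4]$ and $q\times3$, and also along $q\times4$ if $D$ is present. As $p$ contains some edge of $q$ but not the opposite one, this is a disc.

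Thus $B$ is a ball. The complex $N$ is the closure of the complement of a disc in $\partial B$, so it is a disc too.
\end{proof}

A \emph{sector from $L_a$ to $L_b$} is a chain of four tame blocks that leads from $L_a$ to $L_b$ through three tame intermediate discs.

\begin{lemma}\label{lem:sector}
For all odd $a,b\in\ZZ/18$ there is a sector from $L_a$ to $L_b$.
\end{lemma}
\begin{proof}
Put a vertex $o$ in the centre of a disc bounded by $\Sigma$. Join $o$ to each even vertex of $\Sigma$ by an edge, and to each odd vertex by a path with two edges. This simple graph cuts the disc into $18$ quadrilaterals. Subdivide each of them into a small inner square and four squares around it. Each new square meets the old graph in one edge or not at all. Hence we get a tame cubical disc $Q$.

The maps $x\mapsto x+2$ and $x\mapsto-x$ extend to automorphisms of $Q$. In particular, $Q$ is the double of a half-disc, where $A$ is the path with three edges from $0$ through $o$ to $9$. The ladder $L_9$ is also the double of a half-disc, where $A$ is the chord $\{0,9\}$. Lemmas~\ref{lem:collar} and~\ref{lem:hoop} give tame blocks from $L_9$ to $N$ and from $N$ to $Q$.

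Now shift the labels of $\Sigma$ by an even number $t$. This turns $L_9$ into $L_{9+2t}$ and preserves $Q$. Every odd residue modulo $18$ has the form $9+2t$ with $t$ even. Thus two tame blocks lead from $L_a$ to $Q$, and two more lead from $Q$ to $L_b$.
\end{proof}

\begin{lemma}\label{lem:book}
Let $a_0,a_1,a_2,a_3\in\ZZ/18$ be odd, with $a_i-a_j\notin\{0,2,-2\}$ for $i\neq j$. For $i\in\ZZ/4$, let $R_i$ be a sector from $L_{a_i}$ to $L_{a_{i+1}}$. Glue these sectors along the four ladders.
\begin{enumerate}
\item\label{it:sphere} The result is a cubical $3$-sphere. It has a shelling that begins with any given shelling of the first block of $R_0$, runs through the blocks in order, and ends with the reverse of any given shelling of the last block of $R_3$.
\item\label{it:chords} Two vertices $x,y$ of $\Sigma$ that are not adjacent in $\Sigma$ are adjacent in the sphere if and only if $x+y\in\{a_0,a_1,a_2,a_3\}$.
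\end{enumerate}
\end{lemma}
\begin{proof}
There are sixteen blocks, separated by sixteen discs that pairwise meet in $\Sigma$. We claim that the union $K$ of these discs is a cubical complex. Consider squares $q$ and $q'$ of different discs. If the disc of $q$ is tame, then $q\cap\Sigma$ is a face of both discs, so $q\cap q'=(q\cap\Sigma)\cap q'$ is a face. The same holds if the disc of $q'$ is tame.

It remains to treat two ladders. If two vertices of a square of $L_a$ do not form an edge of $\Sigma$, then their sum is $a-1$, $a$ or $a+1$. By our hypothesis, these sets of sums are disjoint for the four ladders. Hence the common vertices of $q$ and $q'$ are pairwise adjacent in $\Sigma$. There are at most two of them, and if there are two, then both squares contain the edge between them. This proves the claim.

The blocks are tame, so two cubes of different blocks meet in the intersection of two faces of $K$. Thus the whole complex is cubical. Shell the first block, and then shell each of the next fourteen relative to the disc that it shares with its predecessor. By Lemma~\ref{lem:shell}\eqref{it:reverse}, the reverse of a shelling of the last block is a shelling relative to its boundary. This completes a shelling whose last cube is attached along its whole boundary, which proves \eqref{it:sphere}.

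Since the blocks are tame, an edge with both ends in $\Sigma$ lies in $K$. If it lies in a tame disc, then it is an edge of $\Sigma$. This gives \eqref{it:chords}.
\end{proof}

\begin{example}\label{ex:XY}
Let $X$ be the sphere of Lemma~\ref{lem:book} for $(a_0,a_1,a_2,a_3)=(17,9,13,3)$, built from the sectors of Lemma~\ref{lem:sector}. Put
\[
g_0=\mathrm{id},\qquad g_1=\rho_9,\qquad g_2=\rho_9\rho_{13},\qquad g_3=\rho_9\rho_{13}\rho_3 .
\]
Let $R_i'$ be a copy of $R_i$ in which each vertex $x$ of $\Sigma$ is relabelled as $g_i(x)$. Relabelling by $g$ turns the ladder of a reflection $\rho$ into the ladder of $g\rho g^{-1}$. We obtain the following sectors.
\[
\begin{array}{c|c|c|c}
i & g_i(x) & R_i & R_i'\\ \hline
0 & x & L_{17}\text{ to }L_9 & L_{17}\text{ to }L_9\\
1 & 9-x & L_9\text{ to }L_{13} & L_9\text{ to }L_5\\
2 & x-4 & L_{13}\text{ to }L_3 & L_5\text{ to }L_{13}\\
3 & 17-x & L_3\text{ to }L_{17} & L_{13}\text{ to }L_{17}
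\end{array}
\]
Lemma~\ref{lem:book} also applies to $(17,9,5,13)$. Hence the sectors $R_i'$ form a shellable cubical $3$-sphere $Y$.

The isomorphisms $R_i\to R_i'$ give a bijection from the cubes of $X$ to those of $Y$. We have $g_i=g_{i-1}\rho_{a_i}$ for every $i\in\ZZ/4$; for $i=0$ this is \eqref{eq:relation}. The sectors $R_{i-1}$ and $R_i$ share the ladder $L_{a_i}$, and $\rho_{a_i}$ maps each of its squares to itself. So each of these squares has the same image from either side. By Lemma~\ref{lem:strong}, the dual graphs of $X$ and $Y$ are strongly isomorphic.

Both spheres contain $R_0$. However, its vertices $0$ and $3$ are adjacent in $X$ and not in $Y$, by Lemma~\ref{lem:book}\eqref{it:chords}.
\end{example}

The next lemma passes to higher dimensions. Write $I=[0,1]$. Let $Z$ be a cubulation of a closed $3$-manifold, let $F$ be one of its cubes, and let $B$ be obtained from $Z$ by removing the interior of $F$. For $n\geq3$, the complex
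\[
S_n(Z,F)=\partial(B\times I^{n-2})
\]
is a cubulation of a closed $n$-manifold. It has two kinds of facets: the products $C\times G$ of a cube of $B$ with a facet of $I^{n-2}$, and the products $q\times I^{n-2}$ with $q$ a square of $\partial F$.

\begin{lemma}\label{lem:spin}
If $\varphi$ is a strong isomorphism between the dual graphs of $Z$ and $Z'$, then $S_n(Z,F)$ and $S_n(Z',\varphi(F))$ have strongly isomorphic dual graphs. If $Z$ has a shelling that ends with $F$, then $S_n(Z,F)$ is a shellable sphere.
\end{lemma}
\begin{proof}
For the first claim, apply Lemma~\ref{lem:strong} to the maps $\varphi_C\times\mathrm{id}$ on $C\times G$ and $\varphi_F\times\mathrm{id}$ on $q\times I^{n-2}$.

For the second, let $C_1,\dots,C_k$ be the given shelling of the ball $B$. Let $G_1,\dots,G_s$ be a shelling of $\partial I^{n-2}$; for $n=3$ these are the two ends of $I$. First take the facets $C_i\times G_j$ with $j<s$, ordered by $j$ and then by $i$. Such a facet is attached along
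\[
\Bigl(C_i\times\bigl(G_j\cap\bigcup_{l<j}G_l\bigr)\Bigr)\cup\Bigl(\bigl(C_i\cap\bigcup_{l<i}C_l\bigr)\times G_j\Bigr).
\]
Unless $i=j=1$, this union of facets contains one facet but not its opposite.

Next take the facets $q\times I^{n-2}$, following a shelling of $\partial F$. Each is attached along a union of facets that includes $q\times G_j$ for all $j<s$, but not $q\times G_s$.

Finally take $C_k\times G_s,\dots,C_1\times G_s$. Here the attaching set is the union of $C_i\times\partial G_s$ and
$\bigl(C_i\cap(\partial B\cup\bigcup_{l>i}C_l)\bigr)\times G_s$.
By Lemma~\ref{lem:shell}\eqref{it:reverse}, it is a ball for $i>1$ and the whole boundary for $i=1$.
\end{proof}

We can now answer Problem~\ref{prob:main} in all remaining dimensions.

\begin{theorem}\label{thm:spheres}
For every $n\geq3$ there is a constant $c>0$ with the following property. For infinitely many $m$, there are at least $2^{cm}$ pairwise nonisomorphic shellable cubical $n$-spheres with $m$ facets whose dual graphs are strongly isomorphic.
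\end{theorem}
\begin{proof}
Shell the spheres $X$ and $Y$ of Example~\ref{ex:XY} as in Lemma~\ref{lem:book}, using the same shellings of corresponding blocks. By Lemma~\ref{lem:collar}, we may assume that the first cube $F^-$ and the last cube $F^+$ lie in the interiors of their blocks. In particular, they are disjoint. We identify these cubes of $X$ with their copies in $Y$ via $R_0\to R_0'$ and $R_3\to R_3'$, and we fix an isomorphism $\partial F^+\to\partial F^-$.

For a sequence $\omega\in\{X,Y\}^k$, form the connected sum $Z_\omega$ of its terms. That is, for each $i<k$, remove the interiors of $F^+$ in the $i$-th term and of $F^-$ in the next term, and identify their boundaries by the fixed isomorphism. Two cubes of consecutive terms meet in the intersection of two faces of a removed cube, and other pairs of terms are disjoint. So $Z_\omega$ is a cubical complex. Concatenating the shellings, without the removed cubes, gives a shelling of $Z_\omega$ that ends with the cube $F^+$ of the last term. By Lemma~\ref{lem:strong}, all $Z_\omega$ have strongly isomorphic dual graphs.

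By Lemma~\ref{lem:spin}, the $2^k$ complexes $S_\omega=S_n(Z_\omega,F^+)$ are shellable $n$-spheres with strongly isomorphic dual graphs. Their number $m$ of facets is an increasing affine function of $k$. Fix a facet $G$ of $I^{n-2}$. All $S_\omega$ contain the facet $F^-\times G$ coming from the first term, which we call the \emph{root}.

We claim that, for $\omega\neq\omega'$, no isomorphism $S_\omega\to S_{\omega'}$ is the identity on the root. Let $i$ be the first position where $\omega$ and $\omega'$ differ. Let $U$ be the initial part of the shelling that ends with the sector $R_0$ of the $i$-th term. Then $U\times G$ is a subcomplex of both spheres, and its facets are connected through ridges. An isomorphism that is the identity on one facet of $U\times G$ is also the identity on each adjacent facet of $U\times G$. Indeed, a ridge lies in exactly two facets, and an automorphism of a cube is determined by its restriction to one of its facets. Hence an isomorphism fixing the root would fix $U\times G$. In particular, it would fix the vertices $(0,v)$ and $(3,v)$, where $0$ and $3$ lie on the cycle $\Sigma$ of the $i$-th term and $v$ is a vertex of $G$. These vertices are adjacent in exactly one of the two spheres. This proves the claim.

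Now consider one isomorphism class, and choose an isomorphism from each $S_\omega$ in this class to a fixed representative. By the claim, these isomorphisms have distinct restrictions to the root. There are only $2^n n!\,m$ isomorphisms from an $n$-cube onto a facet of the representative. Therefore the spheres $S_\omega$ fall into at least $2^k/(2^n n!\,m)$ classes. As $m$ grows linearly with $k$, the theorem follows.
\end{proof}

\section{Dual graphs of three-dimensional manifolds}\label{sec:manifolds}
\noindent
In this section we close the ladders up into annuli, so that regluing can change the manifold. We use two known results. The first is the bipartite case of Erickson's theorem on hexahedral meshes, which extends work of Thurston, Mitchell and Eppstein \cite{Epp99}.

\begin{theorem}[\cite{Eri14}]\label{thm:erickson}
Let $W\subset\RR^3$ be a compact connected $3$-manifold, whose boundary may be disconnected. A cubulation of $\partial W$ with a bipartite graph and an even number of squares is the boundary of a cubulation of $W$.
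\end{theorem}

After attaching a collar $\partial W\times[0,1]$, we may assume that this cubulation is tame. The second result is the theorem of Lickorish and Wallace.

\begin{theorem}[{\cite{Lic62}, \cite[Section~9.I]{Rol76}}]\label{thm:lickorish}
Every closed connected orientable $3$-manifold is obtained from the $3$-sphere by Dehn surgery on a link, with coefficient $+1$ or $-1$ on each component.
\end{theorem}

We first describe a $2$-complex that will replace each component of the link. Write a tubular neighbourhood of a knot as $\Delta\times\mathbb S$, where $\Delta$ is a disc, $\mathbb S=\RR/8\ZZ$, and the circles $\{p\}\times\mathbb S$ give the preferred longitude. In the interior of $\Delta$, choose a triangle $T$ with vertices $p_0,p_1,p_2$, indexed modulo three. Attach to the side from $p_j$ to $p_{j+1}$ a thin bigon $\Lambda_j$ outside $T$, so that distinct bigons meet only in a vertex of $T$. Choose coordinates
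\[
\Lambda_j=\{(v,w)\mid 0\leq v\leq1,\ |w|\leq\min(v,1-v)\},
\]
with $v=0$ at $p_j$ and $v=1$ at $p_{j+1}$.

The torus $\partial\Lambda_j\times\mathbb S$ consists of an \emph{inner annulus}, which lies over a side of $T$, and an \emph{outer annulus}. Both have coordinates $(v,y)\in[0,1]\times\mathbb S$. Fix signs $\eps_0,\eps_1,\eps_2\in\{1,-1\}$. Cut each annulus into eight squares by the segments
\[
y=x+sv\qquad(x\in\ZZ/8),
\]
where $s=1$ on the outer annuli, and $s=1+4\eps_j$ on the inner annulus over $\Lambda_j$. We call the union of the six annuli a \emph{necklace}.

\begin{lemma}\label{lem:necklace}
A necklace is a cubical complex with a bipartite graph. The formulas
\[
\sigma_j(v,y)=
\begin{cases}
(1-v,\ y+1-2v)&\text{on the outer annulus,}\\
(1-v,\ y+1-2v-8\eps_jv)&\text{on the inner annulus}
\end{cases}
\]
define an automorphism of the cubulated torus $\partial\Lambda_j\times\mathbb S$. It maps each outer square to itself, and each inner square to its image under the half-turn $\eta(v,y)=(v,y+4)$.
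\end{lemma}
\begin{proof}
The vertices are the points $(p_j,x)$ with $x\in\ZZ/8$. Every edge changes the parity of $x$, so the graph is bipartite.

Suppose that a square over $\Lambda_j$ contains $(p_j,x)$ and $(p_{j+1},x')$. Then $x'-x\in\{0,1,2\}$ for an outer square, and $x'-x\in\{4,5,6\}$ for an inner square. Also, annuli over different bigons share only one circle. Hence two squares of different annuli meet within a single circle $\{p_j\}\times\mathbb S$, on which each of them has one edge. Their intersection is therefore a face.

The two formulas for $\sigma_j$ agree for $v=0$ and $v=1$. The first sends $(v,x+v)$ to $(1-v,x+(1-v))$, so it reverses each outer segment. With $s=1+4\eps_j$, the second sends $(v,x+sv)$ to $(1-v,x-4\eps_j+s(1-v))$. Thus it maps the inner segment with index $x$ to the one with index $x+4$. Both maps preserve the orientation of the $y$-coordinate, and the claims about squares follow.
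\end{proof}

\begin{theorem}\label{thm:manifolds}
Any closed connected orientable $3$-manifolds $M_1,\dots,M_r$ have cubulations whose dual graphs are all strongly isomorphic to the dual graph of one cubical $3$-sphere.
\end{theorem}
\begin{proof}
For each $M_i$ choose a nonempty link as in Theorem~\ref{thm:lickorish}, and place these links in disjoint balls in the $3$-sphere. Put a necklace around each component. Choose its signs such that $-(\eps_0+\eps_1+\eps_2)$ is the surgery coefficient.

The union $K$ of the necklaces cuts the sphere into regions. Each necklace gives the solid tori $T\times\mathbb S$ and $\Lambda_j\times\mathbb S$ for $j=0,1,2$, and there is one exterior region. The boundary of each region is a union of annuli with eight squares each, and its graph is bipartite. By Theorem~\ref{thm:erickson}, we may fill each region with a tame cubulation. Two cubes of different regions then meet in the intersection of two faces of $K$. So we obtain a cubical $3$-sphere $Z$.

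Fix $i$. For each necklace of the $i$-th link, remove its four cubulated solid tori. Attach $\Lambda_j\times\mathbb S$ to $K$ again by $\sigma_j$, and attach $T\times\mathbb S$ by $\eta$. Call the result $Z_i$. It is a cubical complex for the same reason as $Z$. By Lemma~\ref{lem:necklace}, the attaching maps on the two sides of a square of $K$ send it to the same square.

It remains to identify $Z_i$ topologically. Consider the homeomorphism
\[
h_j(v,w,y)=(1-v,\ w,\ y+1-2v)
\]
of $\Lambda_j\times\mathbb S$. Attaching this solid torus by $\sigma_jh_j$ instead of $\sigma_j$ gives a homeomorphic space. The map $\sigma_jh_j$ is the identity on the outer annulus. On the inner annulus it is
\[
\tau_j(v,y)=(v,\ y+8\eps_jv).
\]
Thus we may regard the exterior region and the solid tori $\Lambda_j\times\mathbb S$ as being glued to each other exactly as in $Z$. The maps $\tau_j$ fit together to a homeomorphism $\tau$ of $\partial T\times\mathbb S$, and $T\times\mathbb S$ is glued back by $\tau^{-1}\eta$.

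Let $\mu$ and $\lambda$ be the meridian and the longitude of $T\times\mathbb S$, with the direction of $\mathbb S$ chosen such that they are oriented in the standard way. The half-turn $\eta$ is isotopic to the identity, and $\tau_j$ winds $\eps_j$ times around $\mathbb S$. Hence the meridian is glued to a curve of class
\[
\mu-(\eps_0+\eps_1+\eps_2)\lambda .
\]
This is the prescribed surgery. So $Z_i$ is a cubulation of $M_i$. By Lemma~\ref{lem:strong}, its dual graph is strongly isomorphic to that of $Z$.
\end{proof}

\begin{corollary}
Let $n\geq3$, and let $\Gamma$ be the fundamental group of a closed connected orientable $3$-manifold. Then some cubical $n$-sphere has the same dual graph as a cubulation of a closed $n$-manifold with fundamental group $\Gamma$.
\end{corollary}
\begin{proof}
For $n=3$ this is Theorem~\ref{thm:manifolds}. For $n\geq4$, apply Lemma~\ref{lem:spin} to the two cubulations. By van Kampen's theorem, the union of $B\times\partial I^{n-2}$ and $\partial B\times I^{n-2}$ has the fundamental group of $B$, since $\partial B$ is a $2$-sphere.
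\end{proof}

\section{Reconstructing cubical polytopes}\label{sec:polytopes}
\noindent
We now explain why convexity rules out the regluings of Section~\ref{sec:spheres}, and derive a positive result from the same argument. The idea of recognising the $2$-faces of a polytope as a largest system of cycles in its graph is due to Joswig, Kaibel and K\"orner \cite{JKK02}, who built on \cite{Kal88}. We compare two such systems by angles, which allows the opposite pairs to differ. We use Fenchel's inequality in the following form \cite{Mil50}: the exterior angles of a closed polygon in $\RR^d$ sum to at least $2\pi$, with equality only for planar convex polygons.

A \emph{projective cube} is a polytope that is projectively equivalent to the standard cube. We write $f_k$ for the number of $k$-faces.

\begin{theorem}\label{thm:curvature}
Let $P$ be a cubical $d$-polytope with $d\geq3$, let $Z$ be a cubulation of a closed $(d-1)$-manifold, and let $\varphi$ be an isomorphism between their dual graphs. Suppose that $\varphi$ is strong, or that all facets of $P$ are projective cubes. Then
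\[
f_{d-3}(Z)\leq f_{d-3}(P),
\]
with equality only if $\varphi$ is induced by an isomorphism from the boundary complex of $P$ to $Z$.
\end{theorem}
\begin{proof}
Identify both dual graphs with the graph of the polar polytope $P^*$. A \emph{$Z$-corner} is a pair of edges at a node that are not opposite in $Z$, and \emph{$P$-corners} are defined likewise. The facets around a $(d-3)$-face of $Z$ form a cycle in the graph, which we call a \emph{$Z$-cycle}. Consecutive edges of a $Z$-cycle form a $Z$-corner, and each $Z$-corner occurs in exactly one $Z$-cycle. The $P$-cycles are the boundaries of the $2$-faces of $P^*$.

Let $\alpha(e,e')$ be the angle between two edges at a vertex $u$ of $P^*$. Let $\kappa_Z(u)$ be the sum of $\pi-\alpha(e,e')$ over the $Z$-corners at $u$, and define $\kappa_P(u)$ in the same way. We claim that
\begin{equation}\label{eq:local}
\kappa_Z(u)\leq\kappa_P(u),
\end{equation}
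with equality only if $Z$ and $P$ have the same opposite pairs at $u$. This is clear if $\varphi$ is strong.

Suppose instead that the facet of $P$ corresponding to $u$ is a projective cube. The cone of $P^*$ at $u$ is polar to the cone over this facet. Hence it is generated by vectors $z\pm z_1,\dots,z\pm z_{d-1}$, where $z,z_1,\dots,z_{d-1}$ is a basis of $\RR^d$. The triangle inequality for angles gives
\[
\alpha(e,e')\leq\alpha(e,z)+\alpha(z,e').
\]
Equality holds precisely when $z$ lies in the cone spanned by $e$ and $e'$, that is, when these edges are opposite in $P$. Both systems of opposite pairs are perfect matchings of the edges at $u$. Consequently,
\[
\sum_{\{e,e'\}\text{ opposite in }Z}\alpha(e,e')\ \leq\ \sum_e\alpha(e,z)\ =\sum_{\{e,e'\}\text{ opposite in }P}\alpha(e,e'),
\]
with equality only if the matchings agree. The left side minus the right side is $\kappa_Z(u)-\kappa_P(u)$, and the claim follows.

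Applying Fenchel's inequality to every $Z$-cycle, and then \eqref{eq:local}, we get
\[
2\pi f_{d-3}(Z)\leq\sum_u\kappa_Z(u)\leq\sum_u\kappa_P(u)=2\pi f_{d-3}(P).
\]

Suppose that equality holds. Then $\varphi$ is strong and every $Z$-cycle is planar. Two consecutive edges of a $Z$-cycle form a $P$-corner, so they span the plane of a $2$-face of $P^*$. The cycle lies in this face and is therefore its boundary. Since their numbers agree, the $Z$-cycles are exactly the $P$-cycles.

Let $\varphi_C$ be the maps of Lemma~\ref{lem:strong}, and let $r=C\cap C'$ be a ridge of $P$. A facet $t$ of $r$ determines a $P$-cycle through $C$ and $C'$. Both $\varphi_C$ and $\varphi_{C'}$ send $t$ to the face of $Z$ that belongs to this cycle. So they agree on all facets of $r$, and hence on all faces of $r$. In a manifold, the facets that contain a given face are connected through ridges containing that face. Thus the maps $\varphi_C$ fit together, as do their inverses, and they define an isomorphism.
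\end{proof}

Following \cite{PVS22}, a class of polytopes is \emph{class reconstructible} from dual graphs if the dual graph determines the combinatorial type of each member within the class.

\begin{corollary}\label{cor:projective}
Polytopes of dimension at least three whose facets are projective cubes are class reconstructible from their dual graphs. Every isomorphism between the dual graphs of two such polytopes is induced by a combinatorial equivalence.
\end{corollary}
\begin{proof}
The degree of the graph determines the dimension. Applying Theorem~\ref{thm:curvature} in both directions gives equality.
\end{proof}

\begin{example}
The facets of a cubical zonotope are parallelepipeds, so cubical zonotopes belong to this class. Up to combinatorial equivalence, so do the capped cubical polytopes, which arise from a cube by repeatedly gluing a cube onto a facet.

To see this, let a facet be a projective cube, given in its hyperplane $t=0$ by affine inequalities $\ell_0\pm\ell_i\geq0$. Place a flat pyramid on it, on the side $t\geq0$, and extend the functions $\ell_0,\ell_1,\dots$ so that they vanish at the apex. Cutting off the apex by $t\leq\ell_0$ leaves a projective cube, and the facets of a projective cube are projective cubes. Hence Corollary~\ref{cor:projective} contains the class reconstructibility of the polytopes treated in \cite[Theorem~3.7]{Jos00} and \cite{BFF01}.
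\end{example}

\begin{remark}
The spheres $X$ and $Y$ of Example~\ref{ex:XY} are assembled from the same pieces and have the same face numbers. The same then holds for all spheres $S_\omega$ with $\omega$ of a fixed length. By Theorem~\ref{thm:curvature}, none of the pairwise nonisomorphic spheres that we constructed for Theorem~\ref{thm:spheres} is the boundary of a polytope.
\end{remark}

Two questions remain. The first lies between Theorem~\ref{thm:spheres} and Joswig's conjecture, which would follow from a negative answer.

\begin{question}
Can a cubical polytope have the same dual graph as a cubical sphere that is not isomorphic to its boundary?
\end{question}

\begin{question}
For $n\geq3$, does every closed connected piecewise linear $n$-manifold have a cubulation with the dual graph of a cubical $n$-sphere?
\end{question}

\end{document}
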